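\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nabla}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\id}{id}

\title{Averaged Bochner-Weitzenb\"ock formula and\\ entropy rigidity on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

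\begin{document}
\maketitle

\begin{abstract}
We show that a compact $n$-dimensional Finsler manifold with $\Ric \ge -(n-1)$ has volume entropy $n-1$ if and only if it is Riemannian of constant curvature $-1$. This extends the theorem of Ledrappier and Wang to all smooth Finsler metrics, reversible or not. The curvature bound is needed only in the mean along straight lines of the universal cover. Rigidity for the weighted Ricci curvature and for the bottom of the nonlinear spectrum follows.
\end{abstract}

\section{Introduction}

Many comparison inequalities of Riemannian geometry remain true, with the same constants, on Finsler manifolds. Their equality cases are much less rigid. Every normed space is extremal for the Bishop-Gromov inequality, and the Finsler splitting theorem \cite{Osplit} gives in general only a measure-preserving diffeomorphism onto a product.

The reason can be read off the \emph{Bochner-Weitzenb\"ock formula} of Ohta and Sturm \cite{OS},
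\begin{equation}\label{eq:BW}
\Delta^{\Nabla u}\bigg( \frac{F(\Nabla u)^2}{2} \bigg) -D(\Lap u)(\Nabla u)
=\Ric_{\infty}(\Nabla u) +\|\Nabla^2 u\|^2_{HS(\Nabla u)}.
\end{equation}
For an extremal function $u$, this formula determines the Hessian $\Nabla^2u$ and thereby the shape of the Riemannian approximation $g_{\Nabla u}$ of the Finsler metric $F$. It gives no information on $F$ away from the single direction $\Nabla u$.
\bigskip

This paper concerns the equality case for the \emph{volume entropy}
\[ h:=\limsup_{r\to\infty}\frac1r \log m\big( B(o,r) \big) \]
of a compact manifold $M$ of dimension $n\ge2$, where $B(o,r)$ is a ball in the universal cover $\tM$. For a Riemannian metric with $\Ric\ge-(n-1)$ one has $h\le n-1$, and Ledrappier and Wang \cite{LW} proved that equality characterizes hyperbolic manifolds. Liu \cite{Liu} found a short proof. The theorem has since been made quantitative \cite{CRX}, studied under $L^p$-bounds on the Ricci curvature \cite{CW,Ch}, and extended to $\mathsf{RCD}$ spaces \cite{CDN}. In all these results the space is infinitesimally Euclidean by hypothesis. On the Finsler side, the closest result known to us is due to Crampon \cite{Cr}. It treats the Hilbert metrics of compact strictly convex projective manifolds, a special class of metrics of low regularity and constant curvature.
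\bigskip

We settle the problem for arbitrary smooth Finsler metrics. If $\Ric\ge-(n-1)$, then $h\le n-1$ and we have the \emph{entropy rigidity} (Corollary~\ref{cr:LW})
\begin{equation}\label{eq:intr2}
h=n-1 \quad\Longleftrightarrow\quad F \text{ is Riemannian of constant curvature } {-1}.
\end{equation}
No reversibility, Berwald or $\mathbf{S}$-curvature condition is imposed. In contrast with the examples above, the Riemannian character of $F$ is part of the conclusion.

In fact no point-wise curvature bound is needed. If $h>0$, then either $F$ is Riemannian of constant curvature, or $\tM$ contains a straight line $\eta$ with
\begin{equation}\label{eq:intr3}
\lim_{T\to\infty}\frac1T\int_0^T \Ric(\dot\eta)\,dt < -\frac{h^2}{n-1}
\end{equation}
(Theorem~\ref{th:vol}). To our knowledge this strengthening of \cite{LW} is new for Riemannian metrics as well. It implies that \eqref{eq:intr2} also holds under $\Ric_\infty\ge-(n-1)$, whatever the reference measure.
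\medskip

Both statements come from averaging \eqref{eq:BW} along the geodesic flow. For an invariant probability measure $\mu$ carried by geodesics without conjugate points, with entropy $h_\mu$, the averaged formula gives
\begin{equation}\label{eq:intr4}
h_\mu^2 \le -(n-1)\int \Ric\,d\mu
\end{equation}
(Theorem~\ref{th:avBW}). This inequality is essentially that of Freire and Ma\~n\'e \cite{FM}; see also \cite{Fo,Ar}. Our contribution is its equality case: if a single measure of positive entropy attains equality, then $F$ is Riemannian and hyperbolic (Theorem~\ref{th:rigid}). Like Crampon \cite{Cr}, we begin with the theorem of Ledrappier and Young \cite{LY}. From it we construct one function $u$ on $\tM$ for which $g_{\Nabla u}$ is hyperbolic. We then pass from one direction to all directions, by showing that the gradients of such functions are parametrized by the sphere at infinity of $\tM$ (Theorem~\ref{th:Obata}).

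We do not know whether \eqref{eq:intr2} extends to non-smooth $\mathsf{CD}(-(N-1),N)$ spaces.

\section{Finsler geometry and entropy}

This section fixes the notation and lists the known results to be used. General references are \cite{BCS,Sh} for Finsler geometry and \cite{KH,Wal} for ergodic theory. Except in Corollary~\ref{cr:loc}, $M$ is a compact connected $\cC^\infty$-manifold without boundary, of dimension $n\ge2$.

\subsection{Finsler manifolds}

A \emph{Finsler metric} is a function $F:TM\to[0,\infty)$ which is positively $1$-homogeneous and $\cC^\infty$ off the zero section, and for which
\[ g_v:=\frac12\sum_{i,j=1}^n\frac{\del^2(F^2)}{\del v^i\del v^j}(v)\,dx^i dx^j \]
is positive-definite for all $v\ne0$. We allow $F(-v)\neq F(v)$, so the distance $d$ may be nonsymmetric. Let $\pi:SM\to M$ be the bundle of unit vectors, and let $v^\perp$ be the $g_v$-orthogonal complement of $v$. Strict convexity gives
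\begin{equation}\label{eq:fund}
g_v(v,w)\le1 \quad\text{for } v,w\in S_xM, \quad\text{with equality only if } v=w.
\end{equation}
The \emph{gradient} of a function $u$ is determined by $Du=g_{\Nabla u}(\Nabla u,\cdot)$, with $\Nabla u=0$ where $Du=0$.

For a unit vector field $V$, the Chern connection with reference vector $V$ is a torsion-free affine connection $D^V$. It satisfies
\begin{equation}\label{eq:Chern}
(D^V_Z g_V)(Y,Y')=2A_V(D^V_ZV,Y,Y'),
\end{equation}
where the Cartan tensor $A_V$ is symmetric and $A_V(V,\cdot,\cdot)=0$. As in \cite{OS}, we write $\Nabla V(w):=D^V_wV$ and $\Nabla^2u:=\Nabla(\Nabla u)$.

We fix an auxiliary Riemannian metric $g_0$ on $M$. By compactness there is $c\ge1$ such that
\begin{equation}\label{eq:c}
c^{-2}g_0\le g_v\le c^2g_0 \qquad\text{for all } v\in SM.
\end{equation}
Objects lifted to $\tM$ keep their names, and $\Gamma$ denotes the group of deck transformations. A \emph{straight line} is a geodesic $\eta:\R\to\tM$ with $d(\eta(s),\eta(t))=t-s$ for all $s\le t$.

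\subsection{Ricci curvature}

Let $\phi_t$ be the geodesic flow on $SM$, let $X$ be its generator, and put $\eta_v(t):=\pi(\phi_tv)$. For vector fields along a geodesic $\eta$, a prime stands for $D^{\dot\eta}_{\dot\eta}$ and $\langle\cdot,\cdot\rangle$ for $g_{\dot\eta}$. This inner product is parallel along $\eta$. Jacobi fields orthogonal to $\dot\eta$ solve $J''+R_{\dot\eta}J=0$, where the curvature operator $R_v:v^\perp\to v^\perp$ is symmetric and smooth in $v$. The \emph{flag curvatures} with pole $v$ are the values of $\langle R_vw,w\rangle$ for $|w|=1$, and $\Ric(v):=\tr R_v$. If all integral curves of a unit vector field $V$ are geodesics, then the flag curvatures with pole $V(x)$ equal the sectional curvatures of $g_V$ on the planes containing $V(x)$ (\cite[\S6.2]{Sh}).

Given a positive $\cC^\infty$-measure $m$ on $M$, define $\Psi\in\cC^\infty(SM)$ by $m=e^{-\Psi(v)}\vol_{g_v}$ at $\pi(v)$. The \emph{weighted Ricci curvature} of \cite{Oint} is
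\begin{equation}\label{eq:wRic}
\Ric_\infty:=\Ric+X^2\Psi.
\end{equation}
It dominates the curvatures $\Ric_N$ for $N\in[n,\infty)$.

Suppose that $u$ is smooth and $F(\Nabla u)=1$ on an open set. Then the integral curves of $\Nabla u$ are geodesics and the first term of \eqref{eq:BW} vanishes. Since $\Lap u=\tr\Nabla^2u-(X\Psi)(\Nabla u)$ by \cite[Lemma~3.2]{OS}, the formula becomes
\begin{equation}\label{eq:dBW}
-D(\tr\Nabla^2u)(\Nabla u)=\Ric(\Nabla u)+\|\Nabla^2u\|_{HS(\Nabla u)}^2.
\end{equation}

\begin{theorem}[Akbar-Zadeh \cite{AZ}; see {\cite[\S12.4]{BCS}}]\label{th:AZ}
A Finsler metric of constant negative flag curvature on a compact manifold without boundary is Riemannian.
\end{theorem}

\subsection{Geodesic flow and entropy}

We identify $T_vSM$ with $T_{\pi(v)}M\oplus v^\perp$ by sending the velocity of a curve $V$ of unit vectors over a curve $\sigma$ to $(\dot\sigma,D^V_{\dot\sigma}V)$. Using $g_v$ on both summands makes $SM$ a Riemannian manifold. We have $X(v)=(v,0)$ and
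\[ D\phi_t\big( J(0),J'(0) \big)=\big( J(t),J'(t) \big) \]
for Jacobi fields $J$ orthogonal to $\dot\eta_v$. The flow preserves the subbundle $v^\perp\oplus v^\perp$ and the nondegenerate form
$\omega((w_1,w_1'),(w_2,w_2')):=\langle w_1',w_2\rangle-\langle w_1,w_2'\rangle$ on it.

Put $f:=\phi_1$. For an $f$-invariant probability measure $\nu$, let $h_\nu$ be its entropy with respect to $f$. Let $\chi(v)$ be the sum of the positive Lyapunov exponents at $v$, counted with multiplicity. The \emph{unstable manifold} $W^u(v)$ consists of the points whose backward orbits approach that of $v$ exponentially fast.

\begin{theorem}\label{th:erg}
\begin{enumerate}[{\rm (i)}]
\item {\rm (Ruelle \cite{Ru})} We have $h_\nu\le\int\chi\,d\nu$.

\item {\rm (Ledrappier-Young \cite[Theorem~A, Corollary~6.1.4]{LY})} Let $\nu$ be ergodic with $h_\nu=\int\chi\,d\nu>0$. Then there is a measurable partition such that, for $\nu$-a.e.\ $v$, the element containing $v$ is a neighborhood of $v$ in $W^u(v)$, and the conditional measure of $\nu$ on it is equivalent to the Riemannian measure.

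\item {\rm (Misiurewicz; see \cite[Lemma~4.5.2]{KH})} Fix $\ve>0$. Let $Z_k\subset SM$ be nonempty finite sets such that any two distinct points of $Z_k$ are more than $\ve$ apart after some number $i\in\{0,\ldots,k-1\}$ of iterations of $f$. Then the measures
\[ \nu_k:=\frac{1}{k\,\#Z_k}\sum_{v\in Z_k}\sum_{i=0}^{k-1}\delta_{f^iv} \]
have an $f$-invariant accumulation point $\nu$ with $h_\nu\ge\limsup_k k^{-1}\log\#Z_k$.
\end{enumerate}
\end{theorem}

Recall also that $h_\nu$ is the average of the entropies of the ergodic components of $\nu$ (\cite[Theorem~8.4]{Wal}). Since $\phi_t$ commutes with $f$, it follows that the flow-invariant measure
\begin{equation}\label{eq:av}
\mu:=\int_0^1(\phi_t)_\sharp\nu\,dt
\end{equation}
satisfies $h_\mu=h_\nu$.

\section{Averaged Bochner-Weitzenb\"ock formula}

We apply \eqref{eq:dBW} to distance functions whose base point recedes to infinity along a geodesic, and then integrate over the geodesics. The arguments of this section follow \cite{Gr,Eb,FM}. We include them because conjugate points are excluded here only along some geodesics.

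\subsection{Calculation along a geodesic}

Let $\cN\subset SM$ be the set of $v$ such that no nonzero Jacobi field along $\eta_v:\R\to M$ vanishes twice. It is an invariant Borel set. Choose $b>0$ with $R_v\ge-b^2$ for all $v\in SM$.

Fix $v\in\cN$ and $T>0$, and write $\eta=\eta_v$. For $t>-T$, define an operator $U_T(t)$ on $\dot\eta(t)^\perp$ by $U_T(t)J(t)=J'(t)$, where $J$ runs over the orthogonal Jacobi fields with $J(-T)=0$. This is the restriction to $\dot\eta(t)^\perp$ of $\Nabla^2r$, where $r=F\circ\exp_{\eta(-T)}^{-1}$ is the local distance function determined by $\eta$. It is symmetric, and the Jacobi equation gives
\begin{equation}\label{eq:Ricc}
U_T'+U_T^2+R_{\dot\eta}=0.
\end{equation}
The trace of \eqref{eq:Ricc} is \eqref{eq:dBW} for $u=r$.

In a parallel orthonormal frame, \eqref{eq:Ricc} is the usual matrix Riccati equation. Since $U_T$ exists on all of $(-T,\infty)$, the comparison principle shows that $U_T(t)$ is non-increasing in $T$ and that
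\begin{equation}\label{eq:bound}
-b\le U_T(t)\le b\coth\big( b(t+T) \big)
\end{equation}
(see \cite{Gr,Eb}). Hence $U_T$ converges locally uniformly, as $T\to\infty$, to a symmetric solution $U$ of \eqref{eq:Ricc} on $\R$ with $-b\le U\le b$. The value $U(t)$ depends only on $\phi_tv$. We can therefore regard $U$ as a bounded Borel field of operators $U(v):v^\perp\to v^\perp$ on $\cN$. In the limit, \eqref{eq:dBW} yields
\begin{equation}\label{eq:lBW}
\tr U(v)-\tr U(\phi_1v)=\int_0^1\big\{ \Ric+\|U\|_{HS}^2 \big\}(\phi_tv)\,dt.
\end{equation}

\begin{lemma}\label{lm:decay}
Let $v\in\cN$, and let $J$ be an orthogonal Jacobi field along $\eta_v$ with $|J(t)|\to0$ as $t\to-\infty$. Then $J'(0)=U(v)J(0)$.
\end{lemma}

\begin{proof}
Given $w\in v^\perp$ and $T\ge1$, let $J_T$ be the Jacobi field with $J_T(-T)=0$ and $J_T(0)=w$. Put $Y:=J_T'-UJ_T$. The Riccati equation gives $Y'=-UY$ and $\langle Y,J_T\rangle'=|Y|^2$. Thus, by \eqref{eq:bound},
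\[ \int_{-T}^0|Y|^2\,dt=\big\langle (U_T(0)-U(0))w,w \big\rangle\le(b\coth b+b)|w|^2. \]
Since $|Y|\ge e^{-b}|Y(-T)|$ on $[-T,-T+1]$, the vectors $J_T'(-T)=Y(-T)$ are bounded uniformly in $T$. The invariance of $\omega$ now shows that
\[ \big\langle J'(0)-U_T(0)J(0),w \big\rangle=-\big\langle J(-T),J_T'(-T) \big\rangle\to0 \qquad (T\to\infty). \qedhere \]
\end{proof}

\subsection{Integrated formula}

\begin{theorem}[Averaged Bochner-Weitzenb\"ock formula]\label{th:avBW}
Let $\mu$ be a flow-invariant probability measure on $SM$ with $\mu(\cN)=1$, and put $a:=h_\mu/(n-1)$. Then
\begin{equation}\label{eq:avBW}
-\int\Ric\,d\mu-\frac{h_\mu^2}{n-1}
=\int\|U-a\id\|_{HS}^2\,d\mu+2a\bigg( \int\chi\,d\mu-h_\mu \bigg).
\end{equation}
Both terms on the right are nonnegative, so that \eqref{eq:intr4} holds.
\end{theorem}

\begin{proof}
Integration of \eqref{eq:lBW} gives
\begin{equation}\label{eq:U2}
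\int\|U\|_{HS}^2\,d\mu=-\int\Ric\,d\mu.
\end{equation}

Next, for $\mu$-a.e.\ $v$, let $v^\perp\oplus v^\perp=E^u\oplus E^c\oplus E^s$ be the Oseledets splitting according to positive, zero and negative exponents. The subbundle
\[ G_v:=\{(w,U(v)w)\,|\,w\in v^\perp\} \]
is invariant by the Riccati equation, and $\omega$ vanishes on it because $U$ is symmetric. Lemma~\ref{lm:decay} shows that $E^u\subset G$. A vector in $G\cap E^s$ is therefore $\omega$-orthogonal to $E^u$. It is also $\omega$-orthogonal to $E^c\oplus E^s$, as we see by letting $t\to\infty$. Hence $G\cap E^s=0$.

It follows that the Lyapunov exponents of $D\phi_t|_G$ add up to $\chi$. The map $w\mapsto(w,Uw)$ is uniformly bi-Lipschitz, and in the coordinate $w$ the Jacobian of $D\phi_t|_{G_v}$ is $\exp\int_0^t\tr U(\phi_sv)\,ds$. Birkhoff's theorem thus yields
\begin{equation}\label{eq:U1}
\int\tr U\,d\mu=\int\chi\,d\mu.
\end{equation}
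Expanding $\|U-a\id\|_{HS}^2$ and inserting \eqref{eq:U2} and \eqref{eq:U1}, we obtain \eqref{eq:avBW}. Its last term is nonnegative by Theorem~\ref{th:erg}(i).
\end{proof}

\section{Rigidity}

After scaling, equality in \eqref{eq:intr4} with $h_\mu>0$ implies that $U=\id$ almost everywhere. We first study the corresponding differential equation on $\tM$, and afterwards produce a solution from $\mu$.

\subsection{Horospherical vector fields}

\begin{definition}[Horospherical fields]
A smooth unit vector field $V$ on $\tM$ is called \emph{horospherical} if
\begin{equation}\label{eq:horo}
\Nabla V(w)=w-g_V(V,w)V \qquad\text{for all } w\in T\tM.
\end{equation}
We denote by $\Omega$ the set of these fields.
\end{definition}

Equation \eqref{eq:horo} says that the section $V$ of $S\tM$ is tangent to the distribution
\[ \cD_v:=\big\{ \big( w,w-g_v(v,w)v \big) \,\big|\, w\in T_{\pi(v)}\tM \big\}. \]
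This distribution is smooth, $\Gamma$-invariant and complementary to the fibers. As the fibers are compact, lifting a piecewise smooth curve $\sigma$ from $x$ to $y$ to curves tangent to $\cD$ defines a diffeomorphism $P_\sigma:S_x\tM\to S_y\tM$. By Gronwall's lemma and the compactness of $M$, the Lipschitz constant of $P_\sigma$ is bounded in terms of the length of $\sigma$.

Fix $o\in\tM$. A field $V\in\Omega$ is determined by $V(o)$, and this vector is fixed by $P_\sigma$ for every loop $\sigma$ at $o$. Conversely, transporting any such common fixed point over $\tM$ gives a well-defined smooth section tangent to $\cD$. Thus $V\mapsto V(o)$ identifies $\Omega$ with a compact subset of $S_o\tM$, and we give $\Omega$ this topology. The group $\Gamma$ acts on $\Omega$ by push-forward.

\begin{lemma}\label{lm:warp}
Every $V\in\Omega$ is the gradient of a smooth function $u$. Moreover, $(\tM,g_V)$ is isometric to the hyperbolic space
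$(\R\times\R^{n-1},dt^2+e^{2t}|dz|^2)$ in such a way that $u=t$ and $V=\del/\del t$.
\end{lemma}

\begin{proof}
Put $\alpha:=g_V(V,\cdot)$. By \eqref{eq:Chern} and \eqref{eq:horo} we have $D^V\alpha=g_V-\alpha\otimes\alpha$, which is symmetric. Hence $\alpha=Du$ for some function $u$, that is, $V=\Nabla u$.

Since $D^V_VV=0$, the integral curves of $V$ are geodesics, and $D^V_Vg_V=0$ by \eqref{eq:Chern}. The Lie derivative of $g_V$ along $V$ is therefore $2(g_V-Du\otimes Du)$. The field $V$ is complete and $Du(V)=1$, so its flow gives
\[ (\tM,g_V)=(\R\times\Sigma,\ dt^2+e^{2t}g_\Sigma), \qquad \Sigma:=u^{-1}(0). \]
Here $\Sigma$ is connected and simply connected, and it is complete by \eqref{eq:c}. This finishes the proof if $n=2$.

Let $n\ge3$. In the lifts of finitely many relatively compact charts covering $M$, equation \eqref{eq:horo} expresses the first derivatives of $V$ as fixed smooth functions of $(x,V(x))$. The first and second derivatives of $g_V$ are thus uniformly bounded, and so are its sectional curvatures. The curvature of a plane tangent to $\{t\}\times\Sigma$ is $e^{-2t}K_\Sigma-1$. Letting $t\to-\infty$, we find $K_\Sigma=0$, so $\Sigma$ is Euclidean.
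\end{proof}

Assume now that $\Omega\neq\emptyset$. By Lemma~\ref{lm:warp} and \eqref{eq:c}, $(\tM,g_0)$ is bi-Lipschitz to the hyperbolic space. It is hence Gromov hyperbolic, and its boundary $\del\tM$ is homeomorphic to $S^{n-1}$. We use three standard facts (\cite[Chapter~III.H]{BH}, \cite[\S4]{KB}).
\begin{itemize}
\item Every quasi-geodesic ray has an endpoint in $\del\tM$. Two such rays have the same endpoint if and only if their Hausdorff distance is finite.
\item If quasi-geodesic rays with uniform constants converge locally uniformly, then their endpoints converge to that of the limit.
\item Every $\Gamma$-orbit in $\del\tM$ is dense, since $\Gamma$ acts properly and cocompactly by isometries and $\del\tM$ is infinite.
\end{itemize}
For $V\in\Omega$, the backward integral curves $t\mapsto\eta_{V(x)}(-t)$, $t\ge0$, are mutually asymptotic geodesic rays of $g_V$. By \eqref{eq:c} they are quasi-geodesics of $g_0$, with constants independent of $V$ and $x$. Their common endpoint defines a continuous $\Gamma$-equivariant map
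\[ \xi:\Omega\to\del\tM. \]

\begin{lemma}\label{lm:homeo}
If $\Omega\ne\emptyset$, then $\xi$ is a homeomorphism.
\end{lemma}

\begin{proof}
The image of $\xi$ is nonempty, compact and $\Gamma$-invariant, so $\xi$ is onto. It remains to prove injectivity.

Let $V_1=\Nabla u_1$ and $V_2=\Nabla u_2$ in $\Omega$ satisfy $\xi(V_1)=\xi(V_2)$. Put $\psi:=u_1-u_2$, and let $\eta_i$ be the integral curve of $V_i$ with $\eta_i(0)=o$. By \eqref{eq:fund},
\[ (\psi\circ\eta_1)'=1-Du_2(V_1)\ge0, \qquad (\psi\circ\eta_2)'=Du_1(V_2)-1\le0. \]
In particular $\psi\ge\psi(o)$ on $\eta_2((-\infty,0])$. Since the two endpoints agree, there is $C>0$ such that, for every $t\ge0$, the $g_0$-ball $B_t$ of radius $C$ about $\eta_1(-t)$ meets $\eta_2((-\infty,0])$. Consequently,
\begin{equation}\label{eq:osc}
\int_{-t}^0\big\{ 1-Du_2(V_1) \big\}\big( \eta_1(s) \big)\,ds
=\psi(o)-\psi\big( \eta_1(-t) \big)\le C\sup_{B_t}|D\psi|_{g_0}.
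\end{equation}

The right side is bounded by \eqref{eq:c}. Hence there are $t_j\to\infty$ such that $Du_2(V_1)\to1$ at the points $\eta_1(-t_j)$. By \eqref{eq:fund} and the compactness of $M$, we have $|V_1-V_2|_{g_0}\to0$ at these points. Both fields are obtained by the transport $P_\sigma$, so this convergence is uniform on $B_{t_j}$. Since $Du_i=g_{V_i}(V_i,\cdot)$, the right side of \eqref{eq:osc} tends to zero along $t_j$.

The nonnegative integrand in \eqref{eq:osc} must therefore vanish on $(-\infty,0]$. By \eqref{eq:fund} we get $V_1(o)=V_2(o)$, and hence $V_1=V_2$.
\end{proof}

\begin{theorem}[Obata type rigidity]\label{th:Obata}
If $\tM$ carries a horospherical vector field, then $F$ is Riemannian of constant curvature $-1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:homeo}, the subset $\{V(o)\,|\,V\in\Omega\}$ of the sphere $S_o\tM$ is homeomorphic to $S^{n-1}$. It is compact, and it is open by the invariance of domain. Thus it is all of $S_o\tM$.

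As $o$ was arbitrary, every unit vector $v$ extends to some $V\in\Omega$. The integral curves of $V$ are geodesics, and $g_V$ has curvature $-1$ by Lemma~\ref{lm:warp}. Hence all flag curvatures with pole $v$ equal $-1$, and Theorem~\ref{th:AZ} applies.
\end{proof}

\subsection{The equality case}

Put $E^\pm_v:=\{(w,\pm w)\,|\,w\in v^\perp\}$, so that $\cD=E^+\oplus\R X$.

\begin{lemma}\label{lm:exist}
Let $\Lambda\subset SM$ be a flow-invariant set on which $R_v=-\id$. If $\Lambda$ contains a smooth $(n-1)$-dimensional open disc $W$ tangent to $E^+$, then $\Omega\neq\emptyset$.
\end{lemma}

\begin{proof}
Lift $W$ to $S\tM$, and define $\iota(t,z):=\phi_tz$ and $q:=\pi\circ\iota$ on $\R\times W$. Since $R=-\id$ along these orbits, $D\phi_t$ sends $(w,w)\in T_zW$ to $e^t(w(t),w(t))$, where $w(t)$ is the parallel field with $w(0)=w$. Hence $\iota$ is tangent to $\cD$, the map $q$ is a local diffeomorphism, and
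\[ g_{\iota}(Dq\,\cdot,Dq\,\cdot)=dt^2+e^{2t}g_W \]
for a Riemannian metric $g_W$ on $W$.

Fix $z_0\in W$ and $\ell>0$. A curve of length at most $c\ell$ starting from $(t,z_0)$ stays in
\[ [t-c\ell,t+c\ell]\times\overline{B}_{g_W}\big( z_0,c\ell e^{c\ell-t} \big), \]
and this set is compact for large $t$. For such $t$, by \eqref{eq:c}, every curve in $\tM$ of $g_0$-length at most $\ell$ starting from $q(t,z_0)$ lifts through $q$ with initial point $(t,z_0)$. The image of this lift under $\iota$ is tangent to $\cD$. By the monodromy theorem, the lift of a loop is closed if the loop can be contracted through based loops of length at most $\ell$. For every such loop $\sigma$ we conclude that
\begin{equation}\label{eq:fix}
P_\sigma(\phi_tz_0)=\phi_tz_0.
\end{equation}

Choose $t_j\to\infty$ and $\gamma_j\in\Gamma$ such that $v_j:=D\gamma_j(\phi_{t_j}z_0)$ converges to some $v\in S_x\tM$. Join $\pi(v_j)$ to $x$ by curves $\sigma_j$ whose lengths tend to zero, so that $P_{\sigma_j}v_j\to v$. Any piecewise smooth loop $\sigma$ at $x$ can be contracted through loops of bounded length. For large $j$ we may thus apply \eqref{eq:fix}, translated by $\gamma_j$, to the conjugate of $\sigma$ by $\sigma_j$. This gives $P_\sigma P_{\sigma_j}v_j=P_{\sigma_j}v_j$, and in the limit $P_\sigma v=v$. Therefore $v$ extends to a horospherical field.
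\end{proof}

\begin{theorem}[Rigidity for invariant measures]\label{th:rigid}
Let $\mu$ be a flow-invariant probability measure on $SM$ with $\mu(\cN)=1$, and suppose that
\[ h_\mu^2=-(n-1)\int\Ric\,d\mu>0. \]
Then $F$ is Riemannian of constant curvature $-h_\mu^2/(n-1)^2$, and $\mu$ is the normalized Liouville measure.
\end{theorem}

\begin{proof}
Multiplying $F$ by a constant, we may assume that $h_\mu=n-1$. By Theorem~\ref{th:avBW}, $U=\id$ holds $\mu$-a.e. Since $U$ is continuous along orbits, Fubini's theorem shows that $U=\id$ along almost every entire orbit. The Riccati equation then gives $R_v=-\id$ for $\mu$-a.e.\ $v$. By continuity this holds on the whole support $\Lambda$ of $\mu$.

Over $\Lambda$, the splitting $E^+\oplus\R X\oplus E^-$ is invariant, and $D\phi_t$ multiplies lengths in $E^\pm$ by $e^{\pm t}$. Thus $\Lambda$ is a compact hyperbolic set, and $\chi=n-1$ on it. By the stable manifold theorem (\cite[\S17.4]{KH}), for $v\in\Lambda$ the set $W^u(v)$ is a smooth immersed $(n-1)$-manifold, tangent to $E^+$ at each of its points that belongs to $\Lambda$.

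Almost every $f$-ergodic component of $\mu$ is carried by $\Lambda$, and so has entropy at most $n-1$ by Theorem~\ref{th:erg}(i). The average of these entropies is $n-1$. Hence there is an ergodic $\nu$ with $\nu(\Lambda)=1$ and $h_\nu=n-1=\int\chi\,d\nu$.

Theorem~\ref{th:erg}(ii) now provides $v\in\Lambda$ and an open disc $W\subset W^u(v)$ such that $W\setminus\Lambda$ has zero Riemannian measure in $W$. This subset is open in $W$, so it is empty. Therefore $W\subset\Lambda$, and $W$ is tangent to $E^+$. Lemma~\ref{lm:exist} and Theorem~\ref{th:Obata} show that $F$ is Riemannian of curvature $-1$.

Finally, the geodesic flow of such a metric has a unique measure of entropy $n-1$, namely the Liouville measure (see \cite{Bo}).
\end{proof}

\section{Applications}

We return to the volume entropy $h$, defined by the balls $B(o,r):=\{x\in\tM\,|\,d(o,x)<r\}$. It depends neither on $o$ nor on the measure $m$ lifted from $M$. Let $\cL\subset SM$ be the compact invariant set of vectors whose geodesics lift to straight lines. A geodesic does not minimize beyond a conjugate point, so $\cL\subset\cN$.

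The next lemma adapts Manning's argument \cite{Ma}, in the form given in \cite[Theorem~9.6.7]{KH}.

\begin{lemma}\label{lm:Manning}
If $h>0$, then there is a flow-invariant probability measure $\mu$ on $\cL$ with $h_\mu\ge h$.
\end{lemma}

\begin{proof}
Put $A_k:=B(o,k)\setminus B(o,k-1)$. Since $h>0$, we have $\limsup_k k^{-1}\log m(A_k)\ge h$. Choose a maximal subset $Y_k\subset A_k$ with mutual $g_0$-distances at least $2c+1$. Balls of fixed radius have uniformly bounded measure, so
\[ \limsup_{k\to\infty} k^{-1}\log\#Y_k\ge h. \]
For $y\in Y_k$, let $v_y\in S_o\tM$ be the initial vector of a minimal geodesic from $o$ to $y$. By \eqref{eq:c}, the points $\eta_{v_y}(k-1)$ have mutual $g_0$-distances at least $1$. Let $Z_k$ be the image of $\{v_y\}_{y\in Y_k}$ in $SM$.

We check the hypothesis of Theorem~\ref{th:erg}(iii). Let $\rho$ be the Riemannian distance of $S\tM$. Choose $\delta>0$ so small that $\rho(v,v')\le2\delta$ forces $\pi(v)$ and $\pi(v')$ to be at $g_0$-distance less than both $1$ and the injectivity radius of $(M,g_0)$. Then choose $\ve\in(0,\delta)$ such that $\rho(v,v')\le\ve$ implies $\rho(fv,fv')\le\delta$.

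Suppose that for each $0\le i<k$ there is $\gamma_i\in\Gamma$ with $\rho(f^iv_y,D\gamma_i(f^iv_{y'}))\le\ve$. Both initial vectors are based at $o$, so $\gamma_0=\id$. If $\gamma_i=\id$, then $f^{i+1}v_{y'}$ lies within $2\delta$ of its image under $\gamma_{i+1}$, so $\gamma_{i+1}=\id$. Thus $\rho(f^{k-1}v_y,f^{k-1}v_{y'})\le\ve$, and hence $y=y'$.

We obtain an accumulation point $\nu$ of the measures $\nu_k$ with $h_\nu\ge h$. For $T>0$, the set of $v$ such that $\eta_v|_{[-T,T]}$ lifts to a minimal geodesic is closed, and its $\nu_k$-measure tends to $1$. Therefore $\nu(\cL)=1$, and \eqref{eq:av} gives the required measure.
\end{proof}

\begin{theorem}[Volume entropy rigidity]\label{th:vol}
Let $(M,F)$ be a compact Finsler manifold with $h>0$. Then either $F$ is Riemannian of constant curvature $-h^2/(n-1)^2$, or there is a straight line $\eta$ in $\tM$ such that
\[ \lim_{T\to\infty}\frac1T\int_0^T\Ric(\dot\eta)\,dt<-\frac{h^2}{n-1}. \]
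\end{theorem}

\begin{proof}
Suppose that there is no such line, and take $\mu$ from Lemma~\ref{lm:Manning}. Birkhoff's theorem gives $\int\Ric\,d\mu\ge-h^2/(n-1)$. Together with Theorem~\ref{th:avBW}, this yields
\[ h^2\le h_\mu^2\le-(n-1)\int\Ric\,d\mu\le h^2. \]
Equality holds throughout, and Theorem~\ref{th:rigid} applies.
\end{proof}

\begin{corollary}[Ledrappier-Wang theorem for Finsler manifolds]\label{cr:LW}
Let $(M,F,m)$ be compact, and assume that $\Ric\ge-(n-1)$ on $SM$ or that $\Ric_\infty\ge-(n-1)$ on $SM$. Then $h\le n-1$, with equality if and only if $F$ is Riemannian of constant curvature $-1$. Under the second assumption, equality also forces $m$ to be a constant multiple of the Riemannian volume.
\end{corollary}

\begin{proof}
Since $X\Psi$ is bounded, \eqref{eq:wRic} shows that $\Ric$ and $\Ric_\infty$ have the same limiting mean along any geodesic. In either case, therefore, no geodesic has mean Ricci curvature below $-(n-1)$. If $h\ge n-1$, only the first alternative of Theorem~\ref{th:vol} is possible, and only with $h=n-1$. Conversely, the hyperbolic space has entropy $n-1$.

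In the equality case $\Psi$ is a function on $M$. The bound on $\Ric_\infty$ then says that $\Psi$ is convex, so it is constant.
\end{proof}

For weighted Riemannian manifolds, the inequality in Corollary~\ref{cr:LW} should be compared with the volume and spectral estimates of Munteanu and Wang \cite{MW}.

Next we consider the bottom of the spectrum of the nonlinear $p$-Laplacian,
\[ \lambda_p(\tM):=\inf_u\frac{\int_{\tM}F(\Nabla u)^p\,dm}{\int_{\tM}|u|^p\,dm}, \qquad 1\le p<\infty, \]
where $u\not\equiv0$ runs over the compactly supported Lipschitz functions. The following extends a theorem of Wang \cite{Wa}, which treats $p=2$ for Riemannian metrics.

\begin{corollary}[Spectral rigidity]
Under either assumption of Corollary~$\ref{cr:LW}$, we have $\lambda_p(\tM)\le((n-1)/p)^p$. If equality holds for some $p$, then $F$ is Riemannian of constant curvature $-1$.
\end{corollary}

\begin{proof}
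Put $r:=d(o,\cdot)$ and take $s>h$, so that $e^{-sr}$ is integrable. The functions $u_k:=\min\{e^{-sk/p}-e^{-sr/p},0\}$ satisfy $F(\Nabla u_k)\le(s/p)e^{-sr/p}$ a.e. Letting $k\to\infty$ and then $s\downarrow h$, we find $\lambda_p(\tM)\le(h/p)^p$. Now apply Corollary~\ref{cr:LW}.
\end{proof}

The hypotheses of Theorem~\ref{th:rigid} involve $F$ only near the support of $\mu$. This leads to a statement in which compactness of the manifold is also part of the conclusion.

\begin{corollary}[Compact invariant sets]\label{cr:loc}
Let $(M,F)$ be a connected Finsler manifold without boundary, not necessarily complete. Let $Z\subset SM$ be a nonempty compact invariant set of complete geodesics without conjugate points, and assume that $\Ric\ge-(n-1)$ on $Z$. Then the topological entropy of the flow on $Z$ is at most $n-1$. If equality holds, then $M$ is compact, $F$ is Riemannian of constant curvature $-1$, and $Z=SM$.
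\end{corollary}

\begin{proof}
Suppose first that $M$ is compact. For a $\cC^\infty$-diffeomorphism of a compact manifold, the map $\nu\mapsto h_\nu$ is upper semicontinuous \cite{Ne}. By the variational principle and \eqref{eq:av}, the topological entropy of $Z$ therefore equals $h_\mu$ for some flow-invariant probability measure $\mu$ on $Z$. Theorems~\ref{th:avBW} and \ref{th:rigid} give the claims, since the Liouville measure has full support.

If $M$ is noncompact, choose a compact connected domain with smooth boundary containing $\pi(Z)$ in its interior, and let $M'$ be its double. Patching $F^2$ with a Riemannian metric by a partition of unity gives a Finsler metric on $M'$ which agrees with $F$ near $\pi(Z)$. The compact case applies to $M'$, and equality is excluded because $\pi(Z)\ne M'$.
\end{proof}

\begin{remark}
(a) The assumption of positive entropy is needed in Theorems~\ref{th:rigid} and \ref{th:vol}. A torus with a translation-invariant non-Euclidean norm has $\Ric=0$ and zero entropy.

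(b) The existence of a compact quotient is needed in \eqref{eq:intr2}. The Hilbert metric of a bounded convex domain with smooth, positively curved boundary is complete, has flag curvature $-1$, and has volume entropy $n-1$ (see \cite{CV}). It is Riemannian only if the domain is an ellipsoid.
\end{remark}

\end{document}
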